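# The optimal mean-field rate for coalescing random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho$ be the ratio of the mixing time to the mean meeting time of a Markov chain on $n$ states. For reversible transitive chains, Oliveira proved that the rescaled full coalescence time is within Wasserstein distance $O((\rho\log(1/\rho))^{1/6})$ of Kingman's law. We prove the bound $O(\rho\log(1/\rho))$ without assuming reversibility, and show that it is optimal, including the logarithm. For arbitrary chains we prove the bound $O(\sqrt\rho\,\log n)$. The resulting mean-field condition $\rho\log^2n\to0$ is sharp.

## 1. Introduction

Consider an irreducible continuous-time chain on a set $V$ of size $n\ge2$, with rates $q(x,y)$, transition probabilities $p_t$ and stationary law $\pi$. Put
$$d(t)=\max_x\|p_t(x,\cdot)-\pi\|_{TV},\qquad t_{\rm mix}=\min\{t:d(t)\le1/4\}.$$
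Let $M$ be the meeting time of two independent copies of the chain, and put
$$h(x,y)=\mathbb E_{x,y}M,\qquad m=\mathbb E_{\pi,\pi}M,\qquad \rho=t_{\rm mix}/m .$$
Write $t_{\rm hit}$ for the maximal expected hitting time of a state. Let $q_{\max}$ be the largest total jump rate, $\pi_{\max}=\max_x\pi(x)$, and
$$\alpha=(1+q_{\max}t_{\rm mix})\pi_{\max}.$$
The chain is *transitive* if the rate-preserving permutations of $V$ act transitively.

Let $\xi_t$ be the set occupied by coalescing random walks, with $\xi_0=V$ unless stated otherwise. Put $N_t=|\xi_t|$ and $\tau_k=\inf\{t:N_t\le k\}$, so $\tau_1$ is the full coalescence time. Let $S=\sum_{i\ge2}Z_i$, where the $Z_i$ are independent exponentials with rates $\lambda_i=\binom i2$. We study the $L^1$ Wasserstein distance
$$\mathcal W=d_W(\tau_1/m,\,S)\ \ge\ |\mathbb E\tau_1/m-2| .$$
Constants implicit in $\lesssim$ and $\asymp$ are universal.

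### Previous results

Extending work of Cox [4] on tori, Oliveira [10] proved that, when the right sides are small,
$$\mathcal W\lesssim(\rho\log(1/\rho))^{1/6}\quad\text{for reversible transitive chains},\tag{1}$$
$$\mathcal W\lesssim(\alpha\log(1/\alpha)\log^4n)^{1/6}\quad\text{for all chains}.\tag{2}$$
Hermon [5] proved that reversible chains with relaxation time $t_{\rm rel}$ satisfy
$$t_{\rm mix}\lesssim t_{\rm rel}\log(1+t_{\rm hit}/t_{\rm rel}).\tag{3}$$
Together with (1), this settled a problem of Aldous and Fill: for reversible transitive chains, $t_{\rm rel}/m\to0$ implies $\mathcal W\to0$. To my knowledge these are the best general bounds on $\mathcal W$.

Three related results do not bound $\mathcal W$.

- Chen, Choi and Cox [3] obtained the Kingman limit for a *fixed* number of stationary particles when $\rho\to0$ and $\pi_{\max}\to0$.
- Kanade, Mallmann-Trenn and Sauerwald [7] showed for lazy walks on graphs that the mean coalescence time has the *order* of the meeting time when the latter is at least $t_{\rm mix}\log^2n$, and that this is tight. See [8] for a continuous-time form.
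- Hermon, Li, Yao and Zhang [6] determined the decay of the particle density for several classes of chains with symmetric rates, including transitive ones.

### New results

Throughout, $\rho_0>0$ is a sufficiently small universal constant.

**Theorem 1.** Every transitive chain with $\rho\le\rho_0$, reversible or not, satisfies
$$\mathcal W\lesssim\rho\log(1/\rho).$$
This is optimal: there are reversible transitive chains with $\rho\to0$ and $|\mathbb E\tau_1/m-2|\gtrsim\rho\log(1/\rho)$.

**Theorem 2.** Every chain with $\rho\le\rho_0$ satisfies
$$\mathcal W\lesssim\min\{\sqrt\rho,\alpha\}\,\log n .$$
For reversible chains, $\log n$ may be replaced by $\log(t_{\rm hit}/t_{\rm mix})$. Conversely, for every $a>0$ there is a sequence of reversible chains with $n\to\infty$ and $\sqrt\rho\log n\asymp\alpha\log n\asymp a$ for which $\tau_1/m$ does not converge in law to $S$.

We show below that $\alpha\le1/32$ implies $\rho\le8\alpha$. Thus Theorem 2 strengthens (2) wherever (2) applies.

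Combining the theorems with (3) has two consequences for reversible chains.

- If $t_{\rm hit}=O(m)$ and $t_{\rm rel}=o(m)$, then $\mathcal W\to0$, with no symmetry assumption. Hermon [5, §1] predicted this under homogeneity hypotheses which, as he notes, imply $t_{\rm hit}\asymp m$.
- In the transitive case $t_{\rm hit}\le4m$ (see [6, §1.2.1]), so $\mathcal W\lesssim\sigma\log^2(1/\sigma)$ for small $\sigma=t_{\rm rel}/m$. I do not know whether the second logarithm is needed in this form.

Both upper bounds follow from one estimate. Define
$$b(x)=\pi(x)\Big(1+2\sum_{y\ne x}q(x,y)h(x,y)\Big),\qquad\beta=\max_xb(x),\qquad\theta=\min\{\sqrt\rho,\beta\rho\}.$$
We will see that $\sum_x\pi(x)b(x)=1$. Hence $\beta\ge1$, and $\beta=1$ for transitive chains.

**Theorem 3.** If $\rho\le\rho_0$, then for every integer $k\ge1$,
$$\mathcal W\lesssim\theta\log(k/\theta)+\mathbb E\tau_k/m .$$

The proof compares generators, in the spirit of Stein's method and of perturbed test functions. (A martingale approach on tori appears in [2].) We correct the solution of Kingman's backward equation by a sum of two-particle potentials. This cancels the leading two-body term exactly and leaves errors controlled by first moments.

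## 2. Two and three walks

We use two standard constructions of $\xi$.

*The flow.* Place arrows $x\to y$ at the times of independent Poisson processes of rates $q(x,y)$. Following the arrows defines random maps $\Phi_t:V\to V$, and $\xi_t=\Phi_t(\xi_0)$. This is monotone in $\xi_0$.

*Killed walks.* Run independent walks $X^1,\dots,X^k$. Whenever two live walks share a site, kill one, chosen by any rule depending on the past. The live positions form the process $\xi$. We write $M_{ij}$ for the first meeting time of $X^i$ and $X^j$.

Coupling each $X^i_s$ with a sample from $\pi$ gives the following.

**(C)** If $|\xi_0|\le k$, there are i.i.d. points $Y_1,\dots,Y_k$ of law $\pi$, independent of the arrows after time $s$, such that $\mathbb E|\xi_s\setminus\{Y_1,\dots,Y_k\}|\le k\,d(s)$.

We also use the standard bound $d(t)\le2^{-\lfloor t/t_{\rm mix}\rfloor}$.

Let $F(T)=\mathbb P_{\pi,\pi}(M\le T)$. Markov's inequality gives $F(2m)\ge1/2$. Covering $[0,2m]$ by intervals of length $T$ and using stationarity gives
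$$F(T)\ge\frac{T}{4m+2T}.\tag{4}$$

The quantities $\rho,\alpha,\beta,\mathcal W$ are invariant under rescaling time. **In Sections 2–4 we rescale so that $\max h=1$.** Put
$$r=t_{\rm mix},\qquad v=1-h,\qquad\bar v(x)=\sum_y\pi(y)v(x,y),\qquad\varepsilon=\sum_x\pi(x)\bar v(x)=1-m.$$
Then $0\le v\le1$, $v=1$ on the diagonal, and $v$ vanishes somewhere. In particular $\varepsilon\ge\sum_x\pi(x)^2\ge1/n$.

Let $L$ and $P_t$ be the generator and semigroup of two independent walks. Since $Lh=-1$ off the diagonal,
$$Lv=1-\nu,\qquad\text{where }\nu(x,y)=\mathbf 1_{x=y}\,b(x)/\pi(x).\tag{5}$$
Integrating against $\pi\otimes\pi$ proves $\sum_x\pi(x)b(x)=1$.

**Lemma 4.** We have $\varepsilon\le4\beta r$ and $\max\bar v\le6\beta r$. Also $\varepsilon\le t+2d(t)$ for all $t\ge0$.

*Proof.* By (5), $v-\varepsilon=\int_0^\infty(P_t\nu-1)\,dt$. Put $a_x(z)=\min\{1,p_t(x,z)/\pi(z)\}$, so that $\sum_z\pi(z)(1-a_x(z))\le d(t)$. Then
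$$P_t\nu(x,y)\ge\sum_z\pi(z)b(z)a_x(z)a_y(z)\ge1-2\beta d(t).$$
Evaluating at a zero of $v$ gives $\varepsilon\le2\beta\int_0^\infty d(t)\,dt\le4\beta r$. Averaging the integral formula over $y$ gives
$$\bar v(x)-\varepsilon=\int_0^\infty(p_tb(x)-1)\,dt\le2\beta r.$$
Finally, $Lv\le1$, so at a zero of $v$ we have $\varepsilon-2d(t)\le P_tv\le t$. ∎

By definition, $\beta\le\pi_{\max}(1+2q_{\max})$. If $\alpha\le1/32$, then $\pi_{\max}\le\beta/2$, so $\beta r\le4\alpha$. Hence $\varepsilon\le1/2$ and $\rho\le8\alpha$, as claimed in the introduction.

Until the end of Section 4, assume $\rho\le\rho_0$. Since $r\le\rho$, Lemma 4 with $t=r\lceil\log_2(1/r)\rceil$ gives $\varepsilon\lesssim r\log(1/r)$. For small $\rho_0$ we therefore have
$$\varepsilon\le\sqrt r/4,\qquad m\ge1/2,\qquad r\le\rho\le\theta\le4\alpha,\qquad1/n\le\varepsilon\le4\theta.\tag{6}$$

**Lemma 5.** For independent stationary walks and $\theta\le T\le1$:

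1. $T/6\le F(T)\le5T$;
2. $G(T):=\mathbb E[\bar v(X^1_{M_{12}});\,M_{12}\le T]\lesssim\theta T$;
3. $\mathbb P(M_{12}\le T,\ M_{13}\le T)\lesssim T^2$.

*Proof.* By (5) and its average over $y$, both $v(X^1_t,X^2_t)-t$ and $\bar v(X^1_t)-t$ are supermartingales. Let $B_\delta=\{\bar v>\delta\}$. Optional stopping gives, for all $s\ge0$,
$$\mathbb P_{x,y}(M\le s)\le v(x,y)+s,\qquad\mathbb P_\pi(\text{hit }B_\delta\text{ by time }s)\le(\varepsilon+s)/\delta.\tag{7}$$
Part 1 follows from (4), (6) and (7).

For part 2, Lemma 4 gives $G(T)\lesssim\beta rT$. It remains to prove $G(T)\lesssim\sqrt r\,T$. We use the following fact about a stationary walk, or a stationary pair of walks.

*If a set is hit by time $s\ge r$ with probability at most $1/2$, then it is hit by time $r$ with probability $p\le18r/s$.*

To prove it, let $\Xi$ count the intervals $[(i-1)r,ir]$, $1\le i\le\ell=\lfloor s/r\rfloor$, during which the set is visited. For $i<j$, visits occur in both intervals $i$ and $j$ with probability at most $p(p+2\cdot2^{-(j-i-1)})$. So $\mathbb E\Xi=\ell p$ and $\mathbb E\Xi^2\le\ell p(\ell p+9)$. The second moment inequality gives $\ell p/(\ell p+9)\le1/2$. Thus $\ell p\le9$, proving the fact.

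By (6) and (7), the fact applies to the diagonal with $s=1/4$, giving $F(r)\le72r$. For $\delta\ge\sqrt r$ it applies to $B_\delta$ with $s=\delta/4$, so $B_\delta$ is hit by time $r$ with probability at most $72r/\delta$. A meeting in $B_\delta$ during an interval requires both independent walks to visit $B_\delta$ during that interval. Hence
$$G(T)=\int_0^1\mathbb P(M_{12}\le T,\ X^1_{M_{12}}\in B_\delta)\,d\delta\lesssim\Big\lceil\frac Tr\Big\rceil\Big(r\sqrt r+\int_{\sqrt r}^1\frac{r^2}{\delta^2}\,d\delta\Big)\lesssim\sqrt r\,T .$$
(A related dichotomy for trajectories is used in [7].)

For part 3 we split according to the order of the meetings, as in [10]. At time $M_{12}$ the third walk has law $\pi$, independently of the first two. The strong Markov property and (7) give
$$\mathbb P(M_{12}\le M_{13}\le T)\le G(T)+TF(T)\lesssim T^2 .$$
The other order is symmetric. ∎

## 3. A first bound on coalescence

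**Lemma 6.** If $|\xi_0|\le k$ and $j\ge1$, then
$$\mathbb E\tau_j\lesssim\theta\log(2k)+\frac1j,\qquad\mathbb E\int_0^{\tau_1}N_t\,dt\lesssim\theta k+\log(2k).$$

*Proof.* Assume $k\ge2$. Let $a\in(0,1)$ be a small universal constant, and set $\ell=\min\{k,\lfloor a/\theta\rfloor\}$ and $T=a/\ell$. For small $\rho_0$ we have $\ell\ge2$, $\theta\le T\le1$ and $T\lesssim\theta+1/k$.

Take $\ell$ i.i.d. stationary points and partition their indices according to their images under $\Phi_T$. A block of size $i$ satisfies $i-1\ge\binom i2-\binom i3$. In the killed construction, three walks can coalesce only if one of them meets both others. By Lemma 5, for a universal $C$ and sufficiently small $a$,
$$\ell-\mathbb E|\Phi_T\{Y_1,\dots,Y_\ell\}|\ge\binom\ell2\frac T6-C\ell^3T^2\ge\frac{a\ell}{48}.$$
Among $k$ stationary points there are at least $k/(2\ell)$ disjoint groups of size $\ell$. So, with $c=a/384$,
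$$\mathbb E|\Phi_T\{Y_1,\dots,Y_k\}|\le(1-4c)k.$$

Choose $s\lesssim r$ with $d(s)\le2c$. By (C), $\mathbb EN_{s+T}\le(1-2c)k$ from every initial set of size at most $k$. Markov's inequality gives $\mathbb P(N_{s+T}\le(1-c)k)\ge c$. By repeated trials, the expected time to reach at most $\lfloor(1-c)k\rfloor$ particles is $O(\theta+1/k)$.

Now sum over the $O(\log(2k))$ levels obtained by iterating $k\mapsto\lfloor(1-c)k\rfloor$. Summing over the levels above $j$ gives the first bound. Weighting each level by its size gives the second. ∎

In particular, uniformly over initial sets with $|\xi_0|\le1/\theta$,
$$\mathbb E\tau_1\lesssim1,\qquad\mathbb E\tau_1^2\lesssim1,\qquad\mathbb E\int_0^{\tau_1}N_t\,dt\lesssim\log(1/\theta).\tag{8}$$
The second bound follows from the uniformity of the first and the Markov property.

## 4. Comparison with Kingman's coalescent

Set
$$w=20\,\theta\log(1/\theta),\qquad K=\lfloor1/(300w)\rfloor .$$
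Then $K\asymp1/w$, $K\le1/\theta$ and $K\,d(w)\le\theta^9$.

**Proposition 7.** If $\xi_0=\{Y_1,\dots,Y_K\}$ with the $Y_i$ i.i.d. of law $\pi$, then $d_W(\tau_1,S)\lesssim w$.

For $A\subset V$ define
$$U(A)=\sum_{\{x,y\}\subset A,\ x\ne y}v(x,y).$$
A *collision* is a jump onto an occupied site. For a collision at site $y$ and time $t$, put $R_t=\sum_{z\in\xi_t\setminus\{y\}}v(y,z)$. Paths are right-continuous, so $\xi_t$ is the state after the collision.

### 4.1 The corrected test function

Fix a smooth $\varphi$ with $|\varphi'|\le1$. Such functions suffice to compute $d_W$. Define
$$f_k(t)=\mathbb E\varphi(t+Z_2+\dots+Z_k),\qquad g_k=f_k-f_{k-1}\quad(k\ge2),$$
with $f_1=\varphi$ and $g_1=0$. Conditioning on $Z_k$ gives $f_k'=\lambda_kg_k$ for $k\ge2$.

We have $|f_k'|\le1$. Since $f_2''=f_2'-f_1'$ and $f_k$ is an average of translates of $f_2$, we also have $|f_k''|\le2$ for $k\ge2$. For $k\ge3$,
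$$g_k-g_{k-1}=g_k'/\lambda_k+f_{k-1}'(\lambda_k^{-1}-\lambda_{k-1}^{-1}).$$
Therefore, for $k\ge2$,
$$|g_k|\le1/\lambda_k,\qquad|g_k'|\le2/\lambda_k,\qquad|g_k-g_{k-1}|\lesssim k^{-3}.\tag{9}$$

Our test function is
$$\Psi(t,A)=f_{|A|}(t)-g_{|A|}(t)\,U(A).$$
Let $|A|=k\ge2$. For $x\in A$ and $y\ne x$, put
$$\Delta_{xy}=\sum_{z\in A\setminus\{x\}}\big(v(y,z)-v(x,z)\big).$$
Because $Lv=1$ off the diagonal,
$$\sum_{x\in A}\sum_{y\ne x}q(x,y)\Delta_{xy}=\lambda_k.\tag{10}$$

A jump from $x$ to $y\notin A$ changes $\Psi$ by $-g_k\Delta_{xy}$. If $y\in A$, put $R_{xy}=\sum_{z\in A\setminus\{x,y\}}v(y,z)$. Since $v(y,y)=1$,
$$U(A)+\Delta_{xy}=U(A\setminus\{x\})+1+R_{xy}.$$
So this jump changes $\Psi$ by
$$-g_k-g_{k-1}U(A\setminus\{x\})+g_kU(A)=-g_k\Delta_{xy}+(g_k-g_{k-1})U(A\setminus\{x\})+g_kR_{xy}.$$

Let $\mathcal L$ be the generator of $\xi$. By (10), the terms $-g_k\Delta_{xy}$ cancel $f_k'$ exactly, leaving
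$$(\partial_t+\mathcal L)\Psi=-g_k'U(A)+\sum_{x,y\in A,\ x\ne y}q(x,y)\Big[(g_k-g_{k-1})U(A\setminus\{x\})+g_kR_{xy}\Big].$$

Apply Dynkin's formula up to $\tau_1$. This is valid because $\tau_1$ is integrable, the right side is bounded, and $\Psi$ grows at most linearly in $t$. The time integral of a sum weighted by jump rates has the same mean as the corresponding sum over jumps. So (9) gives
$$|\mathbb E\varphi(\tau_1)-\mathbb E\Psi(0,\xi_0)|\lesssim\mathbb E\,\mathcal E,\tag{11}$$
where
$$\mathcal E=\int_0^{\tau_1}\frac{U(\xi_t)}{N_t^2}\,dt+\sum_{\text{collisions }t}\Big(\frac{U(\xi_t)}{N_t^3}+\frac{R_t}{N_t^2}\Big).$$

### 4.2 One time window

The next lemma bounds the numerators in $\mathcal E$ and shows that the denominators rarely fall quickly.

**Lemma 8.** Let $2\le k\le K$ and let $Y_1,\dots,Y_k$ be i.i.d. of law $\pi$. Let $\xi_0$ be any random nonempty subset of $\{Y_1,\dots,Y_k\}$, and run $\xi$ with independent arrows. Then
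$$\mathbb E\Big[\int_0^w\frac{U(\xi_t)}{k^2}\,dt+\sum_{\text{collisions }t\le w}\Big(\frac{U(\xi_t)}{k^3}+\frac{R_t}{k^2}\Big)\Big]\lesssim\theta wk,\tag{12}$$
$$\mathbb P\big(N_0-N_w\ge\max\{5,k/8\}\big)\lesssim w^3.\tag{13}$$
The bound (13) also holds with $k-|\{Y_1,\dots,Y_k\}|$ in place of $N_0-N_w$.

*Proof.* Use killed walks $X^i$ started from the $Y_i$, with one live walk at each site of $\xi_0$. The full trajectories $X^i$ are independent and stationary. Thus $\mathbb EU(\xi_t)\le k^2\varepsilon$.

A collision of live walks $i,j$ can occur only at time $M_{ij}$. For a pair $\{i',j'\}\ne\{i,j\}$, independence gives
$$\mathbb E\big[v(X^{i'}_{M_{ij}},X^{j'}_{M_{ij}});\,M_{ij}\le w\big]=\begin{cases}G(w)&\text{if the pairs share an index},\\ \varepsilon F(w)&\text{if they are disjoint}.\end{cases}$$
Both values are $O(\theta w)$ by Lemma 5 and (6). Since $v\ge0$, the expected sum of $R_t$ over collisions is $O(k^3\theta w)$, and that of $U(\xi_t)$ is $O(k^4\theta w)$. This proves (12).

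For (13), choose the killing rule as follows. Initially all live walks are *fresh*. When two fresh walks collide, record the pair, kill one, and call the survivor *used*. At any other collision, kill a used walk.

The recorded pairs are disjoint. Each unrecorded collision kills a used walk, and each recorded collision creates only one. So at least half of the collisions are recorded.

The event in (13) therefore forces $\ell=\max\{3,\lceil k/16\rceil\}$ disjoint pairs to meet by time $w$. Disjoint pairs are independent, so its probability is at most
$$\frac{(k^2F(w)/2)^\ell}{\ell!}\le(110kw)^\ell\le(110kw)^3\,2^{3-k/16}\lesssim w^3 .$$
Here we used $\ell!\ge(\ell/e)^\ell$ and $110kw\le1/2$.

Finally, $i$ coincident points contain $\lfloor i/2\rfloor\ge(i-1)/2$ disjoint pairs, each meeting at time $0$. The same union bound proves the last assertion. ∎

### 4.3 Proof of Proposition 7

Put $k_{-1}=K$ and $k_j=N_{jw}$ for $j\ge0$. For $j\ge0$, let $\mathcal E_j$ be the bracket in (12) computed over $(jw,(j+1)w]$, with $k=k_{j-1}$. Always $\mathcal E_j\le3$, and $\mathcal E_j=0$ if $k_{j-1}=1$.

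Lemma 8 applies directly to window $0$. For $j\ge1$, condition on the past at time $(j-1)w$. By (C), the set $\xi_{jw}$ is contained in a set of $k_{j-1}$ i.i.d. stationary points, except with probability $\theta^9$. So Lemma 8 applies to window $j$ with an additive error $O(\theta^9)$, which its bounds absorb. For all $j\ge0$ we get
$$\mathbb E\mathcal E_j\lesssim\theta w\,\mathbb E[k_{j-1};\,k_{j-1}\ge2],\tag{14}$$
$$\mathbb P\big(k_j-k_{j+1}\ge\max\{5,k_{j-1}/8\}\big)\lesssim w^3\,\mathbb P(k_{j-1}\ge2).\tag{15}$$

Let $B$ be the event that $k_{j+1}<k_j/6$ for some $j\ge-1$, and consider the first such $j$. The case $j=-1$ has probability $O(w^3)$ by the last assertion of Lemma 8. If $j\ge0$, then $k_j\ge k_{j-1}/6$. Hence $k_j-k_{j+1}$ exceeds both $5k_{j+1}\ge5$ and $5k_j/6\ge k_{j-1}/8$. By (15) and (8),
$$\mathbb P(B)\lesssim w^3(1+\mathbb E\tau_1/w)\lesssim w^2 .$$

Off $B$, we have $N_t\ge k_{j-1}/36$ throughout window $j$, so $\mathcal E\lesssim\sum_j\mathcal E_j$. Since $N_t$ is nonincreasing, (14) and (8) give
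$$\mathbb E[\mathcal E;B^c]\lesssim\theta\Big(2wK+\mathbb E\int_0^{\tau_1}N_t\,dt\Big)\lesssim\theta\log(1/\theta).$$
On $B$, use $v\le1$ to get $\mathcal E\le\tau_1+\sum_{i\le K}2/i$. By Cauchy–Schwarz and (8),
$$\mathbb E[\mathcal E;B]\lesssim\mathbb P(B)^{1/2}+\mathbb P(B)\log K\lesssim w.$$
Thus $\mathbb E\mathcal E\lesssim w$.

It remains to estimate the initial value. We have $|f_k(0)-\mathbb E\varphi(S)|\le2/k$ and $|g_{|A|}U(A)|\le1$. Off $B$ we have $k_0\ge K/6$. Therefore
$$|\mathbb E\Psi(0,\xi_0)-\mathbb E\varphi(S)|\lesssim\frac1K+\frac{\mathbb EU(\xi_0)}{K^2}+\mathbb P(B)\lesssim w+\varepsilon\lesssim w.$$
Together with (11), this proves the proposition. ∎

### 4.4 Proof of Theorem 3

As in [10], we compare the start from $V$ with a stationary start. Let $\tau'$ be the coalescence time from $K$ i.i.d. stationary points. In the flow, $\tau'\le\tau_1$, so $d_W(\tau_1,\tau')\le\mathbb E\tau_1-\mathbb E\tau'$.

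Apply (C) after time $\tau_K$, with $s=w$. Use monotonicity when the inclusion $\xi_{\tau_K+w}\subset\{Y_1,\dots,Y_K\}$ holds, and (8) when it fails. This gives
$$\mathbb E\tau_1\le\mathbb E\tau_K+w+\mathbb E\tau'+O(\theta^9).$$
By Lemma 6, $\mathbb E\tau_K\le\mathbb E\tau_k+O(\theta\log(2k)+w)$. Proposition 7 now gives
$$d_W(\tau_1,S)\lesssim\theta\log(k/\theta)+\mathbb E\tau_k .$$
Finally, $\mathcal W=d_W(\tau_1,mS)/m\le(d_W(\tau_1,S)+2\varepsilon)/m$, and (6) completes the proof. ∎

## 5. The upper bounds in Theorems 1 and 2

### 5.1 General chains

Take $k=n$ in Theorem 3. Then $\tau_k=0$, and (6) gives $1/\theta\le4n$ and $\theta\lesssim\min\{\sqrt\rho,\alpha\}$. This proves the first bound of Theorem 2.

For reversible chains, Oliveira [9, Theorem 1.2] proved that $\mathbb E\tau_k\lesssim t_{\rm hit}/k+t_{\rm mix}$ for all $k\ge1$. Since $m\le\mathbb E\tau_1$ and $\rho$ is small, the case $k=1$ gives $m\lesssim t_{\rm hit}$. Hence $1/\theta\le1/\rho\lesssim t_{\rm hit}/t_{\rm mix}$. Taking $k=\lceil t_{\rm hit}/t_{\rm mix}\rceil$ in Theorem 3 proves the second bound.

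### 5.2 Transitive chains

The estimate from [9] requires reversibility. The following replacement needs neither reversibility nor small $\rho$.

**Proposition 9.** Every transitive chain satisfies $\mathbb EN_t\le\max\{8,448m/t\}$ for $t>0$, and $\mathbb E\tau_k\le1792\,m/k$ for $k\ge16$.

*Proof.* We first show that for distinct sites $x_1,\dots,x_j$,
$$\mathbb P(x_1,\dots,x_j\in\xi_t)\le\prod_i\mathbb P(x_i\in\xi_t).\tag{16}$$
Such inequalities go back to Arratia [1]; see also [11]. We include a proof.

For $0\le s\le t$, let $B_i(s)$ be the set of sites carried to $x_i$ by the arrows in $(t-s,t]$. These sets are disjoint. When $s$ passes an arrow $x\to y$, the site $x$ takes the membership of $y$. So at most one set grows and at most one shrinks.

Put $a_u(B)=\mathbb P(\xi_u\cap B\ne\emptyset)$, which is smooth in $u$ and increasing in $B$. Then $a_{t-s}(B_i(s))$ is the conditional probability that $x_i\in\xi_t$ given the arrows in $(t-s,t]$. It is therefore a bounded nonnegative martingale in $s$, of finite variation. At any time at most two of these martingales jump, and if two do, they jump in opposite directions. By the product rule, their product is a supermartingale. Comparing $s=0$ with $s=t$ proves (16).

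Now fix $t$ and $T$, and write $\mu=\mathbb EN_t$ and $F=F(T)$. By transitivity, $\pi$ is uniform, $\mathbb P(x\in\xi_t)=\mu/n$, and $\mathbb P_{x,\pi}(M\le T)=F$ for every $x$. Splitting by the order of the meetings gives $\mathbb P(M_{12}\le T,M_{13}\le T)\le2F^2$. So three stationary particles coalesce by time $T$ with probability at most $6F^2$.

The flow during $(t,t+T]$ partitions $\xi_t$ into merging blocks, of sizes $s_i$. Put
$$J_2=\sum_is_i(s_i-1),\qquad J_3=\sum_is_i(s_i-1)(s_i-2).$$
These count the ordered pairs and triples that merge. By (16), $\mathbb EJ_2\le\mu^2F$ and $\mathbb EJ_3\le6\mu^3F^2$.

The matrix $u(x,y)=\mathbb P(\Phi_T(x)=\Phi_T(y))$ is positive semidefinite, being an average of indicator matrices of equivalence relations. All its row sums equal $nF$. Projecting $\mathbf 1_A$ onto the constants gives $\sum_{x,y\in A}u(x,y)\ge|A|^2F$. By Jensen's inequality, $\mathbb EJ_2\ge\mu^2F-\mu$.

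We have $N_t-N_{t+T}=\sum_i(s_i-1)$ and $J_3+2J_2=\sum_is_i^2(s_i-1)$. If $\mu F\ge2$, Cauchy–Schwarz gives
$$\mathbb E(N_t-N_{t+T})\ge\frac{(\mathbb EJ_2)^2}{\mathbb E(J_3+2J_2)}\ge\frac{(\mu^2F/2)^2}{7\mu^3F^2}=\frac\mu{28}.$$

For real $\ell\ge8$, (4) gives $F(16m/\ell)\ge2/\ell$. So $\mathbb EN_t\le28\ell/27$ implies $\mathbb EN_{t+16m/\ell}\le\ell$. Summing the times over the levels $(28/27)^i\ell$, $i\ge0$, gives $\mathbb EN_{448m/\ell}\le\ell$. This is the first claim.

By monotonicity and Markov's inequality, $\mathbb P(N_{896m/k}>k)\le1/2$ from every initial set when $k\ge16$. Repeated trials give the second claim. ∎

For a transitive chain with $\rho\le\rho_0$ we have $\theta=\rho$. Theorem 3 with $k=\lceil1/\rho\rceil$ and Proposition 9 give $\mathcal W\lesssim\rho\log(1/\rho)$.

## 6. Sharpness

### 6.1 The rate in Theorem 1

Let $n=4^j$, partition $V$ into pairs $\{x,x'\}$, and set
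$$q(x,y)=\frac1n+\mathbf 1_{y=x'}\qquad(y\ne x).$$
This chain is reversible and transitive. It resamples its position uniformly at rate $1$ and has total jump rate below $2$. So $e^{-2t}-1/n\le d(t)\le e^{-t}$, and $t_{\rm mix}\asymp1$.

Let $D$ be the number of fully occupied pairs, and put $\kappa_k=k(k-1)/n$. Suppose $N=k$. Each full pair breaks at rate $2+2(n-1)/n$. Each of the $k-2D$ half-occupied pairs fills at rate $(k-1)/n$. Thus
$$\mathcal LN=-\kappa_k-2D,\qquad\mathcal LD=\kappa_k-4D-\frac{2(k-2)}nD.\tag{17}$$
For $k=2$ this gives $\mathcal L(2N-D)=-6/n$. So $h(x,x')=n/6$, and $h(x,y)=n/3$ for $y\notin\{x,x'\}$. Hence $m=n/3-1/2$ and $\rho\asymp1/n$.

Put $a_k=1/(3\kappa_k)$, and define
$$\Gamma=\frac{2n}3\Big(1-\frac1N\Big)-a_ND\quad(N\ge2),\qquad\Gamma=0\quad(N=1).$$
For $N=2$ we have $\mathcal L\Gamma=-1$. For $N=k\ge3$, a jump changes $\Gamma$ by $a_k$ times the change in $2N-D$. A collision contributes the further term $-(a_{k-1}-a_k)D'$, where $D'$ is the new value of $D$.

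A collision lowers $D$ exactly when the jumping particle belongs to a full pair. So the sum of $D'$ over possible collisions, weighted by their rates, is
$$(\kappa_k+2D)D-2D\Big(1+\frac{k-1}n\Big)=2D(D-1)+\frac{(k-1)(k-2)}nD .$$
Using (17) and $a_{k-1}-a_k=2a_k/(k-2)$, we obtain
$$\mathcal L\Gamma=-1-\frac{2a_kD}n-\frac{4a_kD(D-1)}{k-2}\le-1-\frac{D(D-1)}{k\kappa_k}.\tag{18}$$

Let $s_k,u_k,e_k$ be the expected time integrals of $1$, $D$ and $D(D-1)$, respectively, over $\{t:N_t=k\}$. Each level $k\ge2$ is left exactly once, so $\kappa_ks_k+2u_k=1$. By Cauchy–Schwarz,
$$e_k\ge u_k^2/s_k-u_k\ge\kappa_ku_k^2-\tfrac12.$$
Dynkin's formula, (18) and $e_k\ge0$ give
$$\mathbb E\tau_1\le\frac{2n}3-\sum_{\sqrt n<k\le n}\frac{e_k}{k\kappa_k}\le\frac{2n}3+O(1)-\sum_{\sqrt n<k\le n}\frac{u_k^2}k.\tag{19}$$

For an integer $J\le n/2$, apply Dynkin's formula to $D$ between $\tau_{2J}$ and $\tau_J$. Since $0\le D\le N/2$, (17) gives
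$$\frac J2\ge\sum_{J<k\le2J}(\kappa_ks_k-6u_k)=J-8\sum_{J<k\le2J}u_k .$$
So $\sum_{J<k\le2J}u_k\ge J/16$, and Cauchy–Schwarz gives $\sum_{J<k\le2J}u_k^2/k\ge1/512$. The last sum in (19) consists of $j$ such blocks. Therefore
$$\mathbb E\tau_1\le2m-\frac j{512}+O(1).$$
For large $n$ this gives $2-\mathbb E\tau_1/m\gtrsim(\log n)/n\asymp\rho\log(1/\rho)$, completing the proof of Theorem 1. ∎

### 6.2 The threshold in Theorem 2

As in the example of [7], we concentrate the meetings in a small part of the space. Fix $a>0$, let $n$ be large, and put $p=a/\log n$. Give one state $o$ mass $\pi(o)=p$, and spread the remaining mass uniformly. Set $q(x,y)=\pi(y)$ for $y\ne x$. This reversible chain resamples from $\pi$ at rate $1$, so $t_{\rm mix}\asymp1$ and $\alpha\asymp p$.

From any start, two independent walks are both at $o$ at time $1$ with probability at least $(1-e^{-1})^2p^2$. Hence $m\le3p^{-2}$. A union bound over time $0$ and the resampling times gives
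$$\tfrac12\le F(2m)\le(1+4m)\sum_x\pi(x)^2\le2p^2(1+4m).$$
So $m\asymp p^{-2}$ and $\sqrt\rho\log n\asymp\alpha\log n\asymp a$.

With $k\le\sqrt n$ particles, the collision rate is $(k-1)\pi(\xi_t)\le2pk$. Thus $\tau_1$ stochastically dominates a sum of independent exponentials with rates $2pk$, $2\le k\le\sqrt n$. This sum has mean $(\log n+O(1))/(4p)$ and variance $O(p^{-2})$. With probability tending to $1$,
$$\frac{\tau_1}m\ge\frac{\log n}{5p}\cdot\frac{p^2}3=\frac a{15}.$$
But $\mathbb P(S<a/15)>0$. So $\tau_1/m$ does not converge in law to $S$, completing the proof of Theorem 2. ∎

## References

1. R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$. *Ann. Probab.* 9 (1981).
2. J. Beltrán, E. Chavez and C. Landim, From coalescing random walks on a torus to Kingman's coalescent. arXiv:1803.03199.
3. Y.-T. Chen, J. Choi and J. T. Cox, On the convergence of densities of finite voter models to the Wright–Fisher diffusion. arXiv:1311.5786.
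4. J. T. Cox, Coalescing random walks and voter model consensus times on the torus in $\mathbb Z^d$. *Ann. Probab.* 17 (1989), 1333–1366.
5. J. Hermon, Some inequalities for reversible Markov chains and branching random walks via spectral optimization. arXiv:1908.08525.
6. J. Hermon, S. Li, D. Yao and L. Zhang, Mean field behavior during the Big Bang regime for coalescing random walks. arXiv:2105.11585.
7. V. Kanade, F. Mallmann-Trenn and T. Sauerwald, On coalescence time in graphs: when is coalescing as fast as meeting? arXiv:1611.02460.
8. V. Koval, Y. Peres and P. Trapman, Meeting and coalescence times for random walks in the largest component of the Erdős–Rényi random graph. arXiv:2607.13183.
9. R. I. Oliveira, On the coalescence time of reversible random walks. *Trans. Amer. Math. Soc.* 364 (2012), 2109–2128.
10. R. I. Oliveira, Mean field conditions for coalescing random walks. *Ann. Probab.* 41 (2013), 3420–3461.
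11. J. van den Berg and H. Kesten, Asymptotic density in a coalescing random walk model. *Ann. Probab.* 28 (2000), 303–352.
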